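\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\Err}{\mathrm{Err}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Generic blowup and loss of energy for a Fourier-restricted Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the unforced three-dimensional Navier--Stokes equation projected onto the span of an explicit family of divergence free sine waves. The Laplacian and the nonlinearity $(u\cdot\nabla)u$ are unchanged, so smooth solutions obey the usual energy and enstrophy identities. We prove that for an open and dense set of initial data in the energy space of this model, every Leray--Hopf solution becomes singular, concentrates a positive amount of energy at one point, and violates the energy equality. For an open set of data, which contains trigonometric polynomials, an arbitrarily large fraction of the energy is lost in this way. The same constraint space gives both results for hypodissipation, and gives energy concentration for the restricted Euler equation. The corresponding questions for the unrestricted Navier--Stokes equation are not settled here.
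\end{abstract}

\tableofcontents

\section{Introduction}

On the torus $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$, with normalized measure, the Navier--Stokes equation without external force is
\begin{equation}\label{NS}
\partial_tu-\nu\Delta u+\mathbb P_{df}((u\cdot\nabla)u)=0,
\end{equation}
where $\mathbb P_{df}$ is the Helmholtz projection. Write $E(u)=\frac12\|u\|_{L^2}^2$. The weak solutions of Leray and Hopf \cite{Leray,Hopf} exist for all time and satisfy
\begin{equation}\label{EI0}
E(u(t))+\nu\int_0^t\|\nabla u\|_{L^2}^2\le E(u^0).
\end{equation}
Three classical questions about them are the following. Can they become singular? Can a singularity absorb energy, so that \eqref{EI0} is strict? If these things happen, do they happen only for exceptional data? Blowup was recently obtained in the presence of a smooth force \cite{OpenAINS,LeiRen}. For \eqref{NS} itself all three questions are, to our knowledge, open.

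Miller \cite{Miller} proposed to study blowup after replacing $\mathbb P_{df}$ by the projection $\mathbb P_\M$ onto a smaller space, with one admissible direction $v^k$ at each frequency $k$ of a set $\M\subset\mathbb Z^3$:
\begin{equation}\label{RNS}
\partial_tu+\nu(-\Delta)^\alpha u+\mathbb P_\M((u\cdot\nabla)u)=0.
\end{equation}
Every interaction in \eqref{RNS} is an interaction of the true equation, with its true coefficient. Smooth solutions satisfy the usual energy equality and the usual identity for enstrophy growth. For his choice of $\M$, Miller proved that odd solutions with further symmetries blow up when $\alpha<\frac{\log3}{6\log2}\approx0.264$, and that no solution blows up when $\alpha\ge\frac{\log3}{4\log2}$.

We construct a constraint space for which all three questions have the worst possible answer, with the ordinary Laplacian.

\subsection{Definition of the constraint space}

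Identify the horizontal plane of frequencies with $\mathbb C$, and let $\zeta=1+i$. For $a,b\in\{0,1\}$ put
\begin{gather}
k_n=\zeta^n,\qquad p_n=k_{n+1}+k_n=(2+i)\zeta^n,\qquad q_n=k_{n+1}-k_n=i\zeta^n,\notag\\
c_n^{ab}=-p_{n-9}+ak_n+(2b-1)q_{n-1}=\Big(a-\frac18\Big)k_n+\Big(b-\frac{15}{32}\Big)k_{n+1}.\label{centers}
\end{gather}
These are Gaussian integers for $n\ge9$. Define
\[
\Lambda=\Big(\frac{255}{112}\Big)^{1/3}\approx1.316,\qquad R_n=2.1^n,\qquad G_n=n^{2/3},\qquad \tau_n=\frac{8R_n}{2^n\Lambda^{3(n+1)/2}}.
\]
Let $\Box(r)=\{\eta\in\mathbb Z^3:|\eta|_\infty\le r\}$ and $H_n=\Box(e^{-G_n/3}\Lambda^n)$. Let $\rho_n$ be the least integer for which $N_n=\#(\Box(\rho_n)\setminus H_n)$ is at least $\Lambda^{3n}$. Level $n$ consists of the following seven \emph{boxes}. Each is the sum of a center and a set of offsets, and carries a real number called its tilt.
\begin{center}
\begin{tabular}{|c|c|c|c|}
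\hline
box & center & offsets & tilt\\ \hline
$\mathcal A_n$ & $k_n$ & $\Box(\rho_n)\setminus H_n$ & $0$\\
$\mathcal P_n$ & $p_n$ & $\Box(e^{-G_n/6}\Lambda^n)\setminus H_n$ & $0$\\
$\mathcal Q_n$ & $q_n$ & $\Box(e^{-G_n/2}\Lambda^n)$ & $e^{G_n}\tau_n$\\
$\mathcal C_n^{ab}$ & $c_n^{ab}$ & $\Box(n^2\Lambda^n)$ & $\vartheta_{ab}\tau_n$\\ \hline
\end{tabular}
\end{center}
Here $\vartheta_{00}=\vartheta_{01}=1$, $\vartheta_{10}=\frac{17}{105}$ and $\vartheta_{11}=\frac{15}{119}$.

Fix a large absolute constant $n_0$. The boxes of levels $n\ge n_0$ and their negatives are disjoint, because $\Lambda<\sqrt2$. Let $\M^+$ be the union of these boxes and let $\M=\M^+\cup-\M^+$. If $k$ lies in a box with center $z$ and tilt $\tau$, let $v^k=v^{-k}$ be the unit vector obtained by projecting $e_3+\tau\,e_3\times z$ onto $k^\perp$ and normalizing.

\begin{definition}
The constraint space $L^2_\M$ is the closed real span of the fields $v^k\sin(k\cdot x)$, $k\in\M^+$, and $\mathbb P_\M$ is the orthogonal projection onto it.
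\end{definition}

\begin{remark}
Thus \eqref{RNS} is a Galerkin restriction to an infinite family of Stokes eigenfunctions. Equivalently, it is an equation of the type introduced in \cite{Miller}, considered on its invariant subspace of odd fields. Genericity always refers to this space.
\end{remark}

\subsection{Statement of the main results}

Leray--Hopf solutions of \eqref{RNS} are defined as usual (Section \ref{Prelim}) and exist for all data in $L^2_\M$.

\begin{definition}
A solution $u$ \emph{concentrates the energy $e>0$ at time $T$} if it is smooth on some interval $(t_0,T)$ and
\[
\lim_{t\uparrow T}E(u(t))\ge E(u(T))+e,\qquad \limsup_{t\uparrow T}\frac12\int_{|x|<r}|u(t)|^2\ge e\quad\text{for every }r>0.
\]
Here $u(T)$ is the weak limit of $u(t)$ as $t\uparrow T$.
\end{definition}

Such a solution is unbounded in $H^s$ near $T$ for every $s>0$. It is not strongly continuous in $L^2$, and
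\[
E(u(T))+\nu\int_0^T\|u\|_{\dot H^\alpha}^2\le E(u^0)-e.
\]

\begin{theorem}\label{Generic}
Let $\nu>0$, $0<\alpha\le1$ and $T_0>0$. There is an open dense set $\mathcal U\subset L^2_\M$ such that every Leray--Hopf solution of \eqref{RNS} with $u^0\in\mathcal U$ concentrates a positive amount of energy at some time $T<T_0$.
\end{theorem}

\begin{theorem}\label{Total}
For every $\epsilon\in(0,1)$ there is a nonzero trigonometric polynomial $U\in L^2_\M$ with the following properties for all $0<\alpha\le1$.
\begin{enumerate}
\item For every $0\le\nu\le1$, the smooth solution of \eqref{RNS} with datum $U$ blows up in finite time, and concentrates the energy $(1-\epsilon)E(U)$ at the blowup time.
\item For every $0<\nu\le1$, the datum $U$ has a neighborhood in $L^2_\M$ such that every Leray--Hopf solution with $u^0$ in that neighborhood concentrates the energy $(1-\epsilon)E(u^0)$ at some finite time.
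\end{enumerate}
\end{theorem}

\begin{remark}
These theorems fall short of blowup for \eqref{NS}. The set $\M$ is designed for the purpose, and the proof depends on the absence of the other modes. They do show that a proof of the energy equality for \eqref{NS}, or of regularity for a merely dense set of finite energy data, must use a property that Galerkin restriction destroys.
\end{remark}

\begin{question}
Can a smooth solution of \eqref{NS} concentrate a positive amount of energy at a point? Can it do so stably?
\end{question}

\subsection{Organization}

Section \ref{Discussion} gives a corollary, describes the mechanism and compares the results with earlier work. Section \ref{Prelim} fixes notation. Section \ref{Dynamics} reduces \eqref{RNS} to a system for wave envelopes. Section \ref{Blowup} follows the cascade through all levels and then proves the two theorems. The mode interactions are computed in Appendix \ref{Modes}.

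\section{Further results and discussion}\label{Discussion}

\subsection{Typical data and the blowup mechanism}

Applying Theorem \ref{Generic} with $T_0=1/j$ and intersecting the resulting sets gives the following.

\begin{corollary}
Let $\nu>0$ and $0<\alpha\le1$. For a dense $G_\delta$ set of data in $L^2_\M$, every Leray--Hopf solution of \eqref{RNS} concentrates energy at a sequence of times decreasing to $0$. In particular, none of these solutions is smooth, or satisfies the energy equality, on any interval $(0,t)$.
\end{corollary}

The proofs rest on the system
\begin{equation}\label{Toda}
V'=-f^2,\qquad W'=f^2,\qquad f'=(V-W)f.
\end{equation}
If initially $V=1$, $W=0$ and $f=e^{-G}$, then almost nothing happens for a time close to $G$. After that, $V$ and $W$ exchange their values in a time of order one. In our setting $V$ and $W$ are wave packets in $\mathcal A_n$ and $\mathcal A_{n+1}$, and $f$ lives in the four boxes $\mathcal C_n^{ab}$, whose centers form a parallelogram with sides $k_n$ and $k_{n+1}$.

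The boxes contain exponentially many modes, so the reduction to \eqref{Toda} is not exact. It is produced by the dynamics. During the delay, $f$ grows fastest where $V$ is largest and becomes sharply localized there. It then acts on both packets almost as a point mass. The transfer wastes only a fraction $G_n^{-2+o(1)}$ of the energy, which is summable in $n$. The rate $R_n=2.1^n$ exceeds the viscous rate $|k_n|^2=2^n$. The small boxes $\mathcal P_n$ and $\mathcal Q_n$ are charged during each transfer, and their products seed the later ones.

\subsection{Relationship to previous literature}

The restricted equation is due to Miller \cite{Miller}. He reduces it, by symmetry, to a dyadic model of Katz--Pavlovi\'c type \cite{KP,Cheskidov}. Those models spread energy over many shells, and this can prevent blowup at three-dimensional scaling \cite{BMR}. The idea of defeating the spreading with a delay and an abrupt transfer is Tao's \cite{Tao}. He proved blowup for an equation in which $(u\cdot\nabla)u$ is replaced by an averaged nonlinearity; see also Coiculescu \cite{Coiculescu}. There the lower bound on the energy reaching scale $n$ tends to zero with $n$.

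Palasek \cite{Palasek} obtained blowup for a forced Obukhov shell model by exponential amplification of small seeds. Cheskidov, Dai and Palasek \cite{CDP} announced unforced blowup for a shell model in which a weak quadratic term supplies the seeds. We use the same division between seeding and amplification. They also construct shell model solutions whose energy jumps upward at the initial time, and inviscid ones that lose all their energy from data of limited regularity. The system \eqref{Toda} is the two-particle Toda lattice in Flaschka's variables \cite{Flaschka}.

For the unrestricted equations, blowup is now known for Navier--Stokes with a smooth force \cite{OpenAINS,LeiRen}, and for Euler without force \cite{OpenAIEuler,Zheng,ABC}. Cao, Chi and Nie \cite{CCN} study the density of forces that produce blowup. In Theorem \ref{Generic} there is no force, and the set of singular data is open as well as dense.

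Concentration of energy at a singular time was studied by Shvydkoy \cite{Shvydkoy} and by Leslie and Shvydkoy \cite{LS}, who exclude it for Navier--Stokes singularities that are of Type I in time. Huang \cite{Huang} derives consequences of a hypothetical energy atom. We know of no earlier example of such an atom, even for one datum, in an unforced Fourier restriction of \eqref{NS}.

\section{Definitions and preliminaries}\label{Prelim}

For $\nu>0$, a \emph{Leray--Hopf solution} is a weakly continuous map $u:[0,\infty)\to L^2_\M$ whose Fourier coefficients satisfy \eqref{RNS} and for which
\begin{equation}\label{EI}
E(u(t))+\nu\int_s^t\|u\|^2_{\dot H^\alpha}\le E(u(s))\qquad(t\ge s)
\end{equation}
holds for $s=0$ and for almost every $s>0$. We call these values of $s$ \emph{admissible}. The projection $\mathbb P_\M$ is orthogonal, commutes with $\Delta$ and has divergence free range, so the standard energy arguments apply unchanged. Galerkin approximation yields Leray--Hopf solutions. Smooth data have a unique smooth solution, which continues as long as its $H^6$ norm is bounded. For $\nu>0$, weak-strong uniqueness holds, and a solution bounded in $H^6$ is smooth at positive times. For $\nu=0$, ``solution'' means the maximal smooth solution.

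Write $u=\sum_{k\in\M}iw_kv^ke^{ik\cdot x}$, with $w_k=-w_{-k}$ real. Let $u_{\ge m}$ be the part of $u$ in levels $\ge m$, and put $Y_m=E(u_{\ge m})^{1/2}$. The \emph{envelope} of a box $\mathcal B$ with center $z$ is $w_{\mathcal B}=\sum_{k\in\mathcal B}w_ke^{i(k-z)\cdot x}$. Let $h_{ab}=4\vartheta_{ab}^{-1}/\sum\vartheta_{a'b'}^{-1}$. Our unknowns are
\[
V_n=-\frac{w_{\mathcal A_n}}{\sqrt{N_n}},\qquad P_n=\frac{w_{\mathcal P_n}}{\sqrt{N_n}},\qquad Q_n=\frac{e^{G_n}w_{\mathcal Q_n}}{\sqrt{N_n}},\qquad d_n^{ab}=\pm\frac{w_{\mathcal C_n^{ab}}}{\sqrt{h_{ab}N_n}},
\]
with the sign $+$ for $ab=00$ and $-$ otherwise. Each of these functions satisfies $F(-x)=\overline{F(x)}$. In particular it is real at the origin and has even modulus.

For a function $F$ belonging to level $n$ we set
\[
\|F\|^2=N_n\int|F|^2,\qquad\|F\|_1=N_n\int|F|,\qquad K\star F=N_n\int K(\cdot-x')F(x')\,dx'.
\]
Thus $\|V_n\|^2$ is the energy in $\mathcal A_n$. Let $K_n$, $K_n^P$, $K_n^Q$ be the averages of $e^{i\eta\cdot x}$ over the offsets of $\mathcal A_n$, $\mathcal P_n$, $\mathcal Q_n$. They are real and even, and $\|K_n\|=K_n(0)=1$. We regard $K_l\star F$ as belonging to level $l$, so that $\|K_l\star F\|\le\|F\|_1$.

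At level $n$ we use the variable $y=\rho_nx$, for $x\in[-\pi,\pi]^3$. By the inequalities of Cauchy--Schwarz and Bernstein,
\begin{equation}\label{Bern}
\begin{gathered}
\|V_n\|_\infty\le\|V_n\|,\qquad\|\nabla_y^2V_n\|_\infty\lesssim\|V_n\|,\qquad\|P_n\|_\infty\lesssim e^{-G_n/4}\|P_n\|,\\
\|\nabla_yP_n\|_\infty\lesssim e^{-G_n/6}\|P_n\|_\infty,\qquad\|\nabla_yQ_n\|_\infty\lesssim e^{-G_n/2}\|Q_n\|_\infty.
\end{gathered}
\end{equation}
We call $\Omega=\{|y|\le1.3\}$ the \emph{core}.

\begin{lemma}\label{Kernel}
The following hold for large $n$.
\begin{enumerate}
\item On $\Omega$ we have $1-K_n\asymp|y|^2$, $K_n\ge\frac12$ and $K_{n+1}\ge\frac12$.
\item We have $|K_n|\le0.755$ outside $\Omega$, $|K_n|\le0.22$ for $|y|\ge6$, and $K_n,K_{n+1}\ge-0.22$ everywhere.
\item If $F\ge0$ is even and $l\in\{n,n+1\}$, then $\|K_l\star F-\|F\|_1K_l\|\lesssim\|\min(|y|^2,1)F\|_1$.
\end{enumerate}
\end{lemma}

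\begin{proof}
Uniformly in $x$, we have $K_n=S(y)+o(1)$ and $K_{n+1}=S(\Lambda y)+o(1)$, where $S(y)=\prod_j\frac{\sin y_j}{y_j}$. Always $S\ge1-|y|^2/6$. If $|y|_\infty\le\pi$ then $0\le S\le e^{-|y|^2/6}$, and otherwise $|S|\le0.218$. This gives the numerical bounds. On $\Omega$ every offset has $|\eta\cdot x|<\pi$, so $1-\cos(\eta\cdot x)\asymp(\eta\cdot x)^2$. Part 3 follows from Parseval's identity and $1-\cos(\eta\cdot x)\lesssim\min(|y|^2,1)$.
\end{proof}

From now on $B\ge2$ is fixed, and we assume $E(u^0)\le B^2$, $0\le\nu\le B$ and $0<\alpha\le1$. Implicit constants depend only on $B$, and $c$ denotes small positive absolute constants. Note that $G_{n+j}=G_n+o(1)$ for fixed $j$, and that $e^{-cn}$ is eventually smaller than every power of $e^{-G_n}$.

\section{Dynamics of the Fourier-restricted equation}\label{Dynamics}

Regard $d_n=(d_n^{ab})$ as a vector in $\mathbb C^2\otimes\mathbb C^2$, with basis $e_{ab}$. Put
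\begin{gather*}
\mathbf V_n=\begin{pmatrix}0&\overline{V_n}\\V_n&0\end{pmatrix},\qquad Z_n=\max_{|l-n|\le10}\big(\|P_l\|_\infty+\|Q_l\|_\infty\big),\\
F_n^-=\sum_b(h_{0b}+h_{1b})\,d_n^{1b}\overline{d_n^{0b}},\qquad F_n^+=\sum_a(h_{a0}+h_{a1})\,d_n^{a1}\overline{d_n^{a0}}.
\end{gather*}
Let $\Pi_n$ be the Fourier projection onto $\Box(n^2\Lambda^n)$.

\begin{proposition}\label{Reduced}
For large $n$, every solution satisfies
\begin{align}
\partial_td_n&=R_n\Pi_n\big[(\mathbf V_n\otimes I-I\otimes\mathbf V_{n+1}+\mathbf E_n)d_n\big]+R_nS_n+\Err,\label{eqd}\\
\partial_tV_n&=R_{n-1}K_n\star F_{n-1}^+-R_nK_n\star F_n^-+O_{\|\cdot\|}(R_nZ_nY_{n-9})+\Err,\label{eqV}\\
\partial_tP_n&=R_ne^{-G_n/2}K_n^P\star\Big[\kappa_n'd_n^{11}\overline{d_n^{00}}+O\big(|d_{n+9}|(|V_{n+8}|+|Q_{n+8}|)\big)\Big]+\Err,\label{eqP}\\
\partial_tQ_n&=R_ne^{-G_n/2}K_n^Q\star\Big[\kappa_n''d_n^{01}\overline{d_n^{10}}+O\big(|d_{n+1}||P_{n-8}|\big)\Big]+\Err.\label{eqQ}
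\end{align}
Here $\mathbf E_n$ is a matrix whose entries are bounded multiples of $P_n$, $Q_n$ and their conjugates,
\[
S_n=\kappa_n\overline{P_{n-9}}\big(\overline{Q_{n-1}}\,e_{00}+Q_{n-1}\,e_{01}\big),\qquad\|\Err\|\lesssim e^{-cn}R_nY_{n-9},
\]
and $\kappa_n,\kappa_n',\kappa_n''$ are real constants of modulus $\asymp1$.
\end{proposition}

The proof is given in Appendix \ref{Modes}. The next lemma is our only use of \eqref{EI}, apart from the bound on the total energy.

\begin{lemma}\label{Tail}
For large $m$, admissible $s$ and all $t\ge s$,
\[
Y_m(t)\le\exp\Big(\int_s^ta_m\Big)\Big(e^{-c\nu2^{\alpha m}(t-s)}Y_m(s)+\int_s^t\Phi_m\Big),
\]
where $a_m\lesssim\sum_{l<m}e^{-cl}R_lY_l$ and
\[
\Phi_m\lesssim R_m\big(\|d_{m-1}\|^2+Z_mY_{m-9}+e^{-cm}Y_{m-9}^2\big)\lesssim3^mY_{m-10}^2.
\]
\end{lemma}

\begin{proof}
Subtract from \eqref{EI} the energy identity for the finitely many modes of level below $m$. Each triad conserves energy, so only triads with members on both sides of the cut remain. They are listed in Lemma \ref{Triads}.

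For a long-range triad we estimate the work done on its low member by \eqref{low}. These triads contribute $a_mY_m^2$. For a resonant triad we estimate the force on its members above the cut by \eqref{rule}. The triads (T2) give $R_m\|d_{m-1}\|^2$. In (T4)--(T6), each nonzero force above the cut contains a factor $P_l$ or $Q_l$, which we bound by $Z_m$. The errors in \eqref{rule} give the last term. Hence
\[
\tfrac12(Y_m^2)'\le(a_m-c\nu2^{\alpha m})Y_m^2+\Phi_mY_m
\]
in integrated form from every admissible time, and Gr\"onwall's inequality applies. The last bound on $\Phi_m$ uses $Z_m\lesssim e^{G_m}Y_{m-10}$.
\end{proof}

\section{Finite-time blowup}\label{Blowup}

Let $U_N$ be the trigonometric polynomial whose only nonzero envelopes are
\[
V_N=K_N,\qquad Q_{N-1}=e^{-G_{N-1}/2}K_{N-1}^Q,\qquad P_l=e^{-G_l/2}K_l^P\quad(N-9\le l<N).
\]
We take $N$ even. In this section $o(1)$ denotes a quantity that tends to zero as $N\to\infty$, uniformly in time and in the levels considered. Thus $E(U_N)=1+o(1)$.

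\begin{proposition}\label{Main}
Let $N$ be large in terms of $B$, and suppose that
\begin{equation}\label{data}
E(u^0_{\ge N/2}-U_N)\le100^{-N},\qquad Y_m(0)\le10^{-m}\quad\text{for all }m>N.
\end{equation}
Then for every solution there is a time $T\lesssim G_N/R_N$ such that the solution is smooth on $(0,T)$ and concentrates the energy $1-o(1)$ at $T$.
\end{proposition}

Put $\ell_n=(\log n)^2$ and $\varepsilon_n=\ell_n^2/G_n$. Then $e^{-\ell_n}$ is eventually smaller than every power of $1/G_n$. Also $\ell_n=o(G_n)$ and $\sum\varepsilon_n^2<\infty$. We will construct times $0=s_{N-1}<s_N<\cdots$ with $s_j-s_{j-1}\le2G_j/R_j$ and
\begin{equation}\tag{$D_j$}
Y_m\le e^{-\ell_j/2}\,10^{j-m}\quad\text{on }[0,s_j],\text{ for all }m>j.
\end{equation}
The energy passes from $\mathcal A_j$ to $\mathcal A_{j+1}$ during the \emph{window} $[s_j,t_j]$, where $t_j=s_j+10\ell_j/R_j$.

\subsection{Standing estimates}

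Let $n\ge N$, and suppose that $s_j$ has been constructed for $j<n$. We work on the time interval $[0,s_{n-1}+3G_n/R_n]$. Define
\[
I_m(t)=\delta_m+R_m\int_0^tY_{m-20},
\]
where $\delta_m=1$ for $m\le N+10$ and $\delta_m=9^{-m}$ otherwise.

\begin{lemma}\label{Standing}
We have $Y_{N/2}\le1+o(1)$. Whenever $m\ge N-9$ and $I_m\le G_m^2$,
\begin{equation}\label{small}
Z_m\lesssim e^{-G_m/2}I_m,\qquad\|P_l\|\lesssim e^{-G_m/4}I_m\quad(|l-m|\le10).
\end{equation}
For $N-9\le l\le n+10$,
\begin{gather}
I_l\lesssim G_l,\qquad R_l\int I_l\lesssim G_l^2,\qquad\int a_l\lesssim1,\label{Ibound}\\
R_l\int\|\mathbf E_l\|_\infty\lesssim G_l^2e^{-G_l/2},\qquad R_l\int\|S_l\|_\infty\lesssim G_l^3e^{-G_l},\qquad R_l\int\|S_l\|\lesssim G_l^3e^{-3G_l/4}.\label{source}
\end{gather}
For these $l$, let $\tilde d_l$ solve \eqref{eqd} with zero initial value and with $\Pi_l$ and $\Err$ deleted. Then $\|d_l-\tilde d_l\|\le e^{-cl}$.
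\end{lemma}

\begin{proof}
The time interval has length $\lesssim G_N/R_N=o(3^{-N/2})$. So Lemma \ref{Tail} and \eqref{data} give the first claim.

The bound for $Q_l$ in \eqref{small} follows from \eqref{eqQ} and $\|K_l^Q\star F\|_\infty\le\|F\|_1$. For $P_l$ we use
\[
\|e^{-G_l/2}K_l^P\star F\|\lesssim\min\big(e^{-G_l/4}\|F\|_1,\ \|F\|\big),
\]
taking the second bound for the term containing $Q_{l+8}$, and then we apply \eqref{Bern}. The initial values are accounted for by $\delta_m$.

On $[s_{j-1},s_j]$ with $j<l-20$ we have $Y_{l-20}\lesssim10^{j-l}$ and $R_l(s_j-s_{j-1})\le2G_l\,2.1^{l-j}$. The rest of the interval has length $\lesssim G_l/R_l$. Since $2.1^2<9$, summing over $j$ gives the first two bounds in \eqref{Ibound}. The third follows from the first, and \eqref{source} follows from \eqref{small}.

The coefficient matrix in \eqref{eqd} has sup norm with time integral at most $CG_l$. Its frequencies, and those of $S_l$, lie in $\Box(2\Lambda^l)$. Thus $\Err$ and the initial value contribute at most $e^{CG_l}e^{-cl}$ to $d_l$. In the iterated Duhamel series generated by $S_l$, the projection $\Pi_l$ has no effect on the terms of order at most $l$. The other terms contribute at most $\sum_{j>l}(CG_l)^j/j!\le e^{-l}$.
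\end{proof}

The equation for $\tilde d_l$ is an ordinary differential equation at each point $x$. From now on pointwise statements about $d_l$ refer to $\tilde d_l$. The difference $e^{-cl}$ is negligible in every norm estimate below. In particular,
\begin{equation}\label{crude}
\|d_l(t)\|\lesssim\big(\|d_l(s)\|+e^{-0.7G_l}\big)\exp\Big(R_l\int_s^t\big(\|V_l\|+\|V_{l+1}\|\big)\Big).
\end{equation}

In the next three lemmas we drop the index $n$ and write $W=V_{n+1}$, $P=P_{n-9}$, $Q=Q_{n-1}$. Primes and unlabelled time integrals refer to the variable $R_nt$. Split $d$ as
\[
d^\pm=\frac{d^{\cdot0}\pm d^{\cdot1}}{\sqrt2}\in\mathbb C^2,\qquad d^+=\frac1{\sqrt2}(f+g,\,f-g).
\]
Then \eqref{eqd} gives
\begin{align}
(d^+)'&=(\mathbf V-\Re W)d^++O\big(|\Im W||d^-|+|\mathbf E||d|+|S|\big),\label{plus}\\
(d^-)'&=(\mathbf V+\Re W)d^-+O\big((|\Im W|+|\mathbf E|)|d|+|P||\Im Q|\big),\label{minus}\\
f'&=\Re(V-W)f+\kappa\overline P\Re Q+O\big((|\Im V|+|\Im W|+|\mathbf E|)|d|\big).\label{eqf}
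\end{align}
The equation for $g$ is \eqref{eqf} with $f$ replaced by $g$ and $V$ by $-V$. Since $\sum h_{ab}=4$,
\begin{equation}\label{dens}
F^+,\quad F^-,\quad4d^{11}\overline{d^{00}},\quad4d^{01}\overline{d^{10}}\qquad\text{are all equal to}\qquad|f|^2+O\big(|d|(|g|+|d^-|)\big).
\end{equation}
Moreover $\Im F^+=O(|d||d^-|)$. The kernels are real, so \eqref{eqV} yields
\begin{align}
\|\Im W\|'&\lesssim\|d\|\|d^-\|+\|d_{n+1}\|^2+Ge^{-G/2}Y_{n-9},\label{ImW}\\
\|\Im V\|'&\lesssim\|d\|(\|g\|+\|d^-\|)+\|d_{n-1}\|\|d_{n-1}^-\|+Ge^{-G/2}Y_{n-9}.\label{ImV}
\end{align}

\subsection{Growth and localization}

Let $v(t)\ge0$ be a bounded function. Let $\varrho(t)$ be real and even in $x$, with frequencies among the offsets of $\mathcal A_n$ and with $\|\varrho\|\le\varepsilon$. Put
\[
\Psi(t,x)=\int_0^tv\,(K_n+\varrho).
\]

\begin{lemma}\label{Growth}
Suppose that $\Psi(t,0)\le G-\ell$, and that on $[0,t]$
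\begin{equation}\label{H1}
\|d\|\le e^{-\ell/2},\qquad\|V-v(K_n+\varrho)\|\lesssim e^{-\ell/2}I_n.
\end{equation}
Then the inequalities of $(D_n)$ hold on $[0,t]$, and on this interval
\begin{equation}\label{G1}
\|d\|\le e^{-0.9\ell},\qquad\|d\|\le e^{o(G)}\big(e^{\Psi(\cdot,0)-G}+e^{-G/2}\big).
\end{equation}
Suppose in addition that $\Psi(t,0)=G-\ell$, and that on $[0,t]$, for real constants $\kappa_P,\kappa_Q$ of modulus $\asymp1$,
\begin{equation}\label{H2}
\begin{gathered}
e^{G/2}Q(\cdot,0)=(\kappa_Q+o(1))v+O(e^{-\ell/2}I_n),\qquad\|d_{n-1}^-\|\lesssim e^{-G/50},\\
e^{G/2}P(\cdot,0)=\kappa_P+o(1)\quad\text{whenever }v>0.
\end{gathered}
\end{equation}
Then on $[0,t]$
\begin{equation}\label{G2}
\|d^-\|+\|\Im W\|\le e^{-G/2+o(G)},\qquad\|g\|+\|\Im V\|\le e^{-G/50+o(G)},
\end{equation}
and at time $t$
\begin{equation}\label{G3}
\|f\|\ge e^{-1.1\ell},\qquad|d|\le e^{-cG|y|^2}\ \text{on }\Omega,\qquad\|d\,1_{\Omega^c}\|\le e^{-0.24G}.
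\end{equation}
\end{lemma}

\begin{proof}
\emph{Upper bounds.} By Lemma \ref{Tail} and \eqref{small}, for $m>N$,
\begin{equation}\label{cut}
Y_m(t)\lesssim10^{-m}+R_m\int_0^t\|d_{m-1}\|^2\,dt'+e^{-G_m/2}\Big(I_m+\sup_{[0,t]}Y_{m-9}\Big)I_m,
\end{equation}
provided that $I_m\le G_m^2$ and $\int a_m\,dt'\lesssim1$. Taking $m=n+1$ gives $\|W\|\le Y_{n+1}\lesssim e^{-\ell/2}I_n$. It follows from \eqref{Ibound} and \eqref{crude} that $\|d_{n+1}\|\lesssim e^{-0.7G}$. It also follows that
\begin{equation}\label{pert}
\int\big(\|V-v(K_n+\varrho)\|_\infty+\|W\|_\infty+\|\mathbf E\|_\infty\big)\le e^{-\ell/3}.
\end{equation}
Duhamel's formula gives $|d|\le\mathfrak m$, where
\[
\mathfrak m(t,x)=\int_0^t|S(s,x)|\exp\Big(\int_s^t|V|+|W|+|\mathbf E|\Big).
\]
By \eqref{source}, \eqref{pert} and Lemma \ref{Kernel},
\[
\mathfrak m\lesssim G^3e^{\Psi-G}\ \text{on }\Omega,\qquad\mathfrak m\lesssim G^3e^{0.756\Psi(\cdot,0)-G}\ \text{on }\Omega^c,\qquad\|\mathfrak m\,1_{|y|\ge6}\|\le e^{-0.52G}.
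\]
Since $\varrho$ is even, \eqref{Bern} and Lemma \ref{Kernel} give $\Psi(\cdot,0)-\Psi\asymp\Psi(\cdot,0)|y|^2$ on $\Omega$. This proves \eqref{G1}, for $\mathfrak m$ as well as for $d$. It also proves the last two bounds in \eqref{G3}.

\emph{The higher levels.} Inserting \eqref{G1} into \eqref{cut} gives $(D_n)$ for $m=n+1$. Let $m\ge n+2$, and assume $(D_n)$ for smaller indices. Summing over the intervals $[s_{j-1},s_j]$, we get $\int a_m\,dt'\lesssim1$ and
\[
I_m\lesssim G\,(0.21)^{m-n},\qquad R_m\int_0^tY_{m-1}^2\,dt'\lesssim Ge^{-\ell}10^{n-m},\qquad Y_{m-9}\lesssim10^{n-m}.
\]
So \eqref{cut} gives $Y_m\lesssim(10^{-n}+Ge^{-\ell}+G^2e^{-G/2})10^{n-m}$, which closes the induction.

\emph{The unwanted components.} Since $Q$ is real at the origin, \eqref{Bern} gives $|\Im Q|\lesssim e^{-G/2}\|Q\|_\infty$ for $|y|\le6$. Apply Duhamel's formula to \eqref{minus}. We bound the last term as we bounded $\mathfrak m$, with this additional gain for $|y|\le6$. The result is
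\[
\|d^-\|\lesssim e^{-0.9\ell}\int\|\Im W\|+e^{-G/2+o(G)}.
\]
By \eqref{ImW},
\[
\|\Im W\|\lesssim\big(\sup\|d^-\|+Ge^{-G/2}\big)I_n.
\]
Since $e^{-0.9\ell}\int I_n=o(1)$, the first bound in \eqref{G2} follows. The growth rate of $g$ is $-\Re(V+W)$, whose integral over any time interval is at most $0.23G$. So the source contributes at most $e^{-G/2}$ to $\|g\|$. The same absorption, now with \eqref{ImV} and \eqref{H2}, gives the second bound in \eqref{G2}.

\emph{Lower bound.} For $|y|\le G^{-1/2}$, equations \eqref{eqf} and \eqref{pert} give
\[
e^{-\Psi}f=\kappa\int e^{-\Psi}\,\overline P\Re Q+O(e^{-\ell/3}G^3e^{-G}).
\]
There $\Psi'=(1+o(1))v$, so $\int ve^{-\Psi}=1+o(1)$. By \eqref{Bern} we may replace $P$ and $Q$ by their values at the origin. Then \eqref{H2} shows that the right side is $(\kappa\kappa_P\kappa_Q+o(1))e^{-G}$. Hence $\|f(t)\|\gtrsim G^{-3/4}e^{-\ell}$.
\end{proof}

\subsection{Transfer of energy}

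\begin{lemma}\label{Transfer}
Suppose that all the hypotheses of Lemma \ref{Growth} hold with $t=s_n$. Suppose also that $\theta_n:=\|V(s_n)\|=1+o(1)$ and $\|d_{n-1}(s_n)\|\lesssim e^{-G/50}$. Then \eqref{G2} holds on $[0,t_n]$. On the window $[s_n,t_n]$,
\begin{equation}\label{next}
\int_{s_n}^tK_{n+1}\star|f|^2=v_+(K_{n+1}+\varrho_+),\qquad v_+=\int_{s_n}^t\|f\|^2,
\end{equation}
with $\varrho_+$ real and even and $\|\varrho_+\|\le\varepsilon_{n+1}$. At time $t_n$,
\[
v_+=1+o(1),\qquad\|W\|^2=\theta_n^2+O(\varepsilon^2),\qquad\|d\|\le e^{-3\ell},\qquad\|d\,1_{\Omega^c}\|\le e^{-0.24G+o(G)}.
\]
\end{lemma}

\begin{proof}
All coefficients are bounded and the window has length $10\ell$, so Gr\"onwall's inequality costs only a factor $e^{C\ell}=e^{o(G)}$. Apply it to $d_{n\pm1}$, then to $\|d^-\|+\|\Im W\|$, then to $\|g\|+\|\Im V\|$, and pointwise to $d$ outside $\Omega$. This extends \eqref{G2} and proves the last bound. By \eqref{eqf},
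\[
f(t)=f(s_n)e^{\phi(t)}+O_{\|\cdot\|}(e^{-G/100}),\qquad|\phi|\lesssim\ell.
\]
Let $M=\|f\|^2$. By \eqref{G3} we have $M\ge e^{-C\ell}$, and for a large constant $C'$ the region $|y|^2\ge C'\ell/G$ carries at most a fraction $e^{-\ell}$ of $M$. Therefore
\begin{equation}\label{moment}
\big\|\min(|y|^2,1)|f|^2\big\|_1\lesssim(\ell/G)M.
\end{equation}
Since $|f|^2$ is even, Lemma \ref{Kernel} gives \eqref{next}.

By \eqref{H1}, $V(s_n)=\theta_nK_n+O(\varepsilon)$. Now \eqref{eqV}, \eqref{dens} and \eqref{moment} give $v_+\lesssim1$ and
\[
V=(\theta_n-v_+)K_n+O(\varepsilon),\qquad W=v_+K_{n+1}+O(\varepsilon)
\]
in norm. Using \eqref{eqf} and \eqref{moment} again, we obtain
\[
M'=2(\theta_n-2v_++O(\varepsilon))M,\qquad v_+'=M,
\]
and hence
\begin{equation}\label{logistic}
M=2v_+(\theta_n-v_+)+O(\varepsilon).
\end{equation}
While $v_+\le\frac14$ we have $M'\ge0.9M$. Since $M(s_n)\ge e^{-2.2\ell}$ and $M\lesssim1$, this lasts for a time at most $3\ell$. By \eqref{logistic}, $v_+$ then reaches $0.9$ in a bounded time. Afterwards $M'\le-1.5M$. Thus $M(t_n)\le e^{-8\ell}$, and \eqref{logistic} gives $v_+(t_n)=\theta_n+O(\varepsilon)$. It follows that $\|V(t_n)\|\lesssim\varepsilon$.

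Finally, the terms that couple $V$, $d$ and $W$ conserve $\|V\|^2+\sum h_{ab}\|d^{ab}\|^2+\|W\|^2$. The other terms change this quantity by $O(e^{-cG})$ during the window. At time $s_n$ it equals $\theta_n^2+O(e^{-\ell})$. So $\|W(t_n)\|^2=\theta_n^2+O(\varepsilon^2)$.
\end{proof}

After the transfer, the new packet $W$ damps $d^+$ on the core but amplifies $d^-$. We must show that the energy moves on before this instability can send it back.

\begin{lemma}\label{Hold}
In the setting of Lemma \ref{Transfer}, write $\sigma=R_n(t-t_n)$. Suppose that on an interval $0\le\sigma\le\sigma_1$, with $\sigma_1\le G/2.1+o(G)$, we have $\|W-K_{n+1}\|=o(1)$. Suppose also that $\|d_{n+1}\|^2\le e^{-G/2}$ as long as $\sigma\le0.35G$. Then on this interval $\|d\|\le e^{-\ell}$ and $\|d^-\|\le e^{-G/50}$. Moreover $\|d\|\le e^{-0.023G}$ when $\sigma\ge0.35G$.
\end{lemma}

\begin{proof}
Since $\|W\|=1+o(1)$ and $Y_{N/2}\le1+o(1)$, both $\|V\|$ and $\|d\|$ are $o(1)$. First let $\sigma\le0.35G$. By \eqref{minus} and \eqref{ImW}, the quantity $X=\|d^-\|+\|\Im W\|$ satisfies
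\[
X'\le(1+o(1))X+e^{-G/2+o(G)}.
\]
Thus $X\le e^{\sigma-G/2+o(G)}$. By Lemma \ref{Kernel}, the growth rate in \eqref{plus} is at most $-0.49$ on $\Omega$ and at most $0.23$ everywhere. Therefore
\[
\|d^+\|\le e^{-3\ell-0.49\sigma}+e^{o(G)}\big(e^{0.23\sigma-0.24G}+e^{2\sigma-G}\big).
\]
This proves the claims for $\sigma\le0.35G$, and shows that $\|d\|\le e^{-0.15G+o(G)}$ at $\sigma=0.35G$. On the rest of the interval we use \eqref{crude}, in which the growth rate is $1+o(1)$. The claims follow because $0.15-(1/2.1-0.35)>0.0238$.
\end{proof}

\subsection{The cascade}

\begin{proof}[Proof of Proposition \ref{Main}]
We construct $s_n$ inductively, so that the hypotheses of Lemma \ref{Transfer} hold at each level. We also maintain the following statement for the earlier levels $N-9\le l<n$:
\begin{equation}\label{old}
\begin{gathered}
\|d_l\|\le e^{-0.9\ell_l}\ \text{on }[0,s_n]\text{ outside the window of level }l,\\
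\|d_l^-\|\le e^{-G_l/50}\ \text{on }[0,s_n],\qquad\|d_l(s_n)\|\le e^{-G_l/50}.
\end{gathered}
\end{equation}
Levels $l<N$ have no window.

\emph{The first level.} Take $v=1$, $\varrho=0$ and $s_N=(G_N-\ell_N)/R_N$. As long as $\|d_{N-1}\|$ and $\|d_N\|$ are at most $e^{-\ell_N/2}$, equation \eqref{eqV} gives \eqref{H1}. Then $\|V_N\|=1+o(1)$, so all other boxes of level at least $N/2$ have energy $o(1)$. By \eqref{crude},
\[
\|d_l\|\le e^{-0.7G_l+G_l/2.1+o(G_l)}\le e^{-G_l/5}\qquad(N-9\le l<N).
\]
Together with \eqref{G1}, this improves both assumed bounds. By continuity they hold on $[0,s_N]$. Equations \eqref{eqP} and \eqref{eqQ} and the definition of $U_N$ then give \eqref{H2}.

\emph{From level $n$ to level $n+1$.} Apply Lemma \ref{Transfer}. Extend $v_+$ and $\varrho_+$ by zero before $s_n$ and as constants after $t_n$, and use them to define $\Psi$ at level $n+1$. Define $s_{n+1}$ by $\Psi(s_{n+1},0)=G_{n+1}-\ell_{n+1}$. Then
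\[
R_n(s_{n+1}-t_n)=G_n/2.1+o(G_n).
\]
By \eqref{crude}, $\|d_{n+1}\|\le e^{-G_n/2}$ on $[0,t_n]$. Let $t\le s_{n+1}$ be maximal with the property that $\|d_n\|$ and $\|d_{n+1}\|$ are at most $e^{-\ell_{n+1}/2}$ on $[t_n,t]$.

Outside the window $[s_n,t_n]$ we have $\|d_n\|^2\lesssim e^{-\ell_n/2}Y_n$, and the same bound holds for $\|d_{n+1}\|^2$ on all of $[0,t]$. So \eqref{eqV}, \eqref{dens} and \eqref{next} give \eqref{H1} at level $n+1$. Lemma \ref{Growth} improves the assumed bound on $d_{n+1}$. It also gives $\|d_{n+1}\|^2\le e^{-G_n/2}$ for $\sigma\le0.35G_n$, because $2(1-2.1\cdot0.35)>\frac12$. Lemma \ref{Hold} now improves the assumed bound on $d_n$. Hence $t=s_{n+1}$, and \eqref{old} holds up to $s_{n+1}$ for $l=n$.

Next let $l<n$, and let $s$ be the time $s_{\max(l+1,N)}$. We know that $\|d_l(s)\|\le e^{-0.023G_l}$. At every later time outside the windows, some $V_j$ with $j\ge l+2$ has norm $1+o(1)$, so that $\|V_l\|+\|V_{l+1}\|=o(1)$. The remaining time is $O(G_l/R_l)$, and the remaining windows have total length $O(\ell_l/R_l)$. Thus the exponential in \eqref{crude} is $e^{o(G_l)}$, uniformly in $n$. This proves \eqref{old} up to $s_{n+1}$.

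It remains to check \eqref{H2} at level $n+1$. By \eqref{moment}, on the window of level $l$ the values of $K_l^P\star|f_l|^2$ and $K_l^Q\star|f_l|^2$ at the origin are $(1+o(1))\|f_l\|^2$. So \eqref{eqQ} and \eqref{dens} give the statement about $Q_n$, with $\kappa_Q=\kappa_n''/4$.

Now let $l=n-8$. If $l\ge N$, the window of level $l$ contributes $\kappa_l'/4+o(1)$ to $e^{G_l/2}P_l(\cdot,0)$. If $l<N$, the initial value contributes $1+o(1)$. By \eqref{eqP}, \eqref{small} and \eqref{old}, all other contributions are
\[
\lesssim e^{-\ell_l/2}I_l+R_l\int_0^{s_{n+1}}\|d_{n+1}\|\,dt\lesssim G_ne^{-\ell_n/2}.
\]
This proves \eqref{H2}.

Finally, \eqref{eqV} shows that $\|V_{n+1}\|$ changes by $O(G_ne^{-\ell_n})$ on $[t_n,s_{n+1}]$. Therefore
\[
\theta_{n+1}^2=\theta_n^2+O(\varepsilon_n^2).
\]
The errors are summable, so $\theta_n=1+o(1)$ uniformly in $n$. This closes the induction, and shows that $\theta_n$ converges to a limit $\theta=1+o(1)$.

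\emph{Conclusion.} The times $s_n$ increase to some $T\lesssim G_N/R_N$. Frequencies of level $m$ have size $\asymp2^{m/2}$, so $(D_n)$ bounds $u$ in $H^6$ on $[0,s_n]$. Hence $u$ is smooth on $(0,T)$. When $\nu=0$, all the estimates above are a priori estimates on the interval of existence, and the same $H^6$ bound shows that this interval contains $[0,T)$.

For every $m$ and all $n\ge m$ we have $E(u(s_n))\ge E((u-u_{\ge m})(s_n))+\theta_n^2$. Let $n\to\infty$ and then $m\to\infty$. The energy is monotone on $(0,T)$, so
\[
\lim_{t\uparrow T}E(u(t))\ge E(u(T))+\theta^2.
\]
The component of $u(s_n)$ in $\pm\mathcal A_n$ differs from $\theta\varphi_n$ by an error tending to zero in $L^2$, where
\[
\varphi_n=2\sqrt{N_n}\,K_n(x)\sin(k_n\cdot x)\,e_3.
\]
We have $E(\varphi_n)=1$, and for every $r>0$ the $L^2$ norm of $\varphi_n$ on $|x|\ge r$ tends to zero. Pairing $u(s_n)$ with $\varphi_n$ gives $\liminf_n\frac12\int_{|x|<r}|u(s_n)|^2\ge\theta^2$.
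\end{proof}

\subsection{Open sets of initial data}

Condition \eqref{data} is not open in $L^2$, but viscosity restores it in an arbitrarily short time.

\begin{lemma}\label{Smoothing}
Let $\nu>0$, and let $u^*\in L^2_\M$ satisfy $u^*_{\ge N/2}=U_N$ and $E(u^*)<B^2$. For every sufficiently small $t_0>0$, there is a neighborhood of $u^*$ in $L^2_\M$ such that every Leray--Hopf solution starting in it satisfies \eqref{data}, with $u^0$ replaced by $u(t)$, for all $t\in[t_0/2,t_0]$.
\end{lemma}

\begin{proof}
The finitely many modes of level at most $N$ are Lipschitz in time, with a constant depending only on $N$ and $B$. So it is enough to prove $Y_m\le10^{-m}$ for $m>N$. We use induction on $m$.

Suppose that $Y_l\le10^{-l}$ on $[s,t_0]$ for $N<l<m$, where $s$ is admissible. In Lemma \ref{Tail} we then have $a_m\le C_{N,B}$ and $\Phi_m\le C_{N,B}10^{-m}$. So if $t_0$ is small, independently of $m$,
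\[
Y_m(t)\le2e^{-\nu_m(t-s)}Y_m(s)+\tfrac1210^{-m},\qquad\nu_m=c\nu2^{\alpha m}.
\]
Choose $m_0>N$ with $\sum_{m>m_0}5/\nu_m<t_0/2$. Take the neighborhood so small that $Y_{N+1}(0)\le\frac1410^{-m_0}$. With $s=0$, the claim follows on $[0,t_0]$ for $m\le m_0$.

For $m>m_0$ we prove it on $[r_m,t_0]$, where $r_m=\sum_{m_0<l\le m}5/\nu_l$. Choose an admissible $s\in[r_{m-1},r_{m-1}+1/\nu_m]$, and use $Y_m(s)\le Y_{m-1}(s)\le10^{1-m}$. Since $20e^{-4}<\frac12$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Total}]
Take $B=2$ and $U=U_N$, with $N$ large in terms of $\epsilon$. Part 1 is Proposition \ref{Main}. For part 2, use Lemma \ref{Smoothing}, and apply Proposition \ref{Main} from an admissible time in $[t_0/2,t_0]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Generic}]
Let $\bar u\in L^2_\M$ be a trigonometric polynomial and let $\delta>0$. It suffices to show that, for large $N$, the conclusion holds on a neighborhood of $\bar u+\delta U_N$. The union of these neighborhoods is then open and dense.

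If $u$ solves \eqref{RNS}, then $\delta^{-1}u(t/\delta)$ solves it with viscosity $\nu/\delta$. Choose $B\ge\max(\nu/\delta,\ E(\bar u/\delta)^{1/2}+2)$. Then choose $N$ so large that Proposition \ref{Main} applies, that $\bar u_{\ge N/2}=0$, and that the blowup time in that proposition is less than $\delta T_0/2$. Apply Lemma \ref{Smoothing} to $u^*=\bar u/\delta+U_N$, with $t_0<\delta T_0/2$. By Proposition \ref{Main}, every Leray--Hopf solution starting near $\bar u+\delta U_N$ concentrates the energy $\delta^2/2$ before time $T_0$.
\end{proof}

\appendix
\section{Mode interaction computations}\label{Modes}

If a box $\mathcal B$ has center $z$ and tilt $\tau$, we regard $-\mathcal B$ as a box of the same level, with center $-z$, tilt $-\tau$ and envelope $-\overline{w_{\mathcal B}}$. This is consistent with $v^{-k}=v^k$. We write $z\times z'=\Im(\bar zz')$ and $r_n=n^2\Lambda^n$.

\begin{lemma}\label{Triads}
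Suppose that three frequencies in $\M$ sum to zero. Then one of the following holds.
\begin{enumerate}
\item The triad is \emph{long-range}: two of the frequencies lie in opposite boxes of some level $n$, and the third has level at most $0.8n$.
\item The triad is \emph{resonant}: the three centers sum to zero, and up to signs and order their relation is one of the following.
\end{enumerate}
\begin{align*}
&\mathrm{(T1)}\ \ k_n+c_n^{0b}=c_n^{1b}, &&\mathrm{(T2)}\ \ k_{n+1}+c_n^{a0}=c_n^{a1},\\
&\mathrm{(T3)}\ \ p_n+c_n^{00}=c_n^{11},\quad q_n+c_n^{10}=c_n^{01}, &&\mathrm{(T4)}\ \ (2b-1)q_{n-1}-p_{n-9}=c_n^{0b},\\
&\mathrm{(T5)}\ \ k_{n-1}-p_{n-9}=c_n^{10}, &&\mathrm{(T6)}\ \ k_n+q_n=k_{n+1},\\
&\mathrm{(T7)}\ \ k_n+k_{n+1}=p_n,\quad k_n+k_n=-q_{n+2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $z,z',z''$ be the centers in order of decreasing level, and let $n$ be the level of $z$. Their sum is $O(r_n)$. A center of level $l$ has size $\asymp2^{l/2}$ and lies in $\zeta^{l-9}\mathbb Z[i]$. So $z'$ has level $n-O(1)$. If $z+z'=0$, then $|z''|\lesssim r_n$, and the triad is long-range because $2\log_2\Lambda<0.792$. Otherwise $|z+z'|\gtrsim2^{n/2}$, so $z''$ also has level $n-O(1)$. The sum of the centers then lies in a lattice of mesh $\asymp2^{n/2}\gg r_n$, and must vanish.

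Every center is a power of the prime $\zeta$ times an element of
\[
\Sigma=\{\pm1,\ \pm i,\ \pm(2+i),\ \pm\gamma^{ab}\},\qquad\gamma^{ab}=16\mu^{ab}-(2+i),
\]
where $(\mu^{00},\mu^{01},\mu^{10},\mu^{11})=(-i,i,1,1+2i)$. No element of $\Sigma$ is divisible by $\zeta$. After division by a power of $\zeta$, a resonance therefore reads
\[
\xi+\xi'=\zeta^m\xi'',\qquad\xi,\xi',\xi''\in\Sigma,\quad m\ge1.
\]

Suppose first that neither $\xi$ nor $\xi'$ is one of the $\pm\gamma^{ab}$. Inspecting the possible sums, we find (T6), (T7) and
\[
1-i=-i\zeta,\qquad i+i=\zeta^2,\qquad(2+i)-i=-i\zeta^2,\qquad(2+i)+i=-i\zeta^3.
\]
Each of these four relations involves two $\mathcal Q$ boxes and one $\mathcal A$ or $\mathcal P$ box. The sum of the two $\mathcal Q$ offsets falls in the hole $H_l$ of the third box, so they produce no triad.

Otherwise we may take $\xi=\gamma^{ab}$. We work modulo $16=\zeta^8$, and there are four cases.
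\begin{itemize}
\item If $\xi'$ is a unit, then $\xi+\xi'$ is congruent to $-(1+i)$, $-(3+i)$, $-2$ or $-2(1+i)$. So $m\le3$, and $\xi''$ is congruent to $-1$, $-(2-i)$ or $i$ modulo $\zeta^5$. But $|\xi''|\ge13/\sqrt8$, so $\xi''$ is one of the $\pm\gamma^{a'b'}$ and is congruent to $\mp(2+i)$. This is impossible, since $2\sqrt5<|\zeta^5|$.
\item If $\xi'=-(2+i)$ or $\xi'=\gamma^{a'b'}$, then $\xi+\xi'\equiv-2(2+i)$. So $m=2$ and $\xi''\equiv i(2+i)$ modulo $8$, which holds for no element of $\Sigma$.
\item If $\xi'=2+i$, then $\xi''=\mu^{ab}$. This gives (T4) and (T5), while $1+2i\notin\Sigma$.
\item If $\xi'=-\gamma^{a'b'}$, then $\mu^{ab}-\mu^{a'b'}$ is $\pm\zeta$, $\pm\zeta^2$, $\pm(2+i)\zeta$ or $\pm i\zeta$. This gives (T1)--(T3).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition \ref{Reduced}]
In terms of the coefficients $w_k$, equation \eqref{RNS} is
\[
\partial_tw_m+\nu|m|^{2\alpha}w_m=\sum_{k+k'=m}(v^k\cdot k')(v^{k'}\cdot v^m)\,w_kw_{k'}.
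\]
Let $\gamma=2.1\Lambda^{-3/2}\approx1.392$, so that $\Lambda<\gamma<\sqrt2$ and $2^n\tau_n\asymp\gamma^n\asymp R_n/\sqrt{N_n}$. Let $\beta_n=e^{G_n}(\gamma/\sqrt2)^n$. In a box of level $n$ with center $z$ and tilt $\tau$, we have $|\tau z|\lesssim\beta_n$ and
\[
v^k=e_3+\tau\,e_3\times z+O(\beta_n^2+2^{-n/2}r_n).
\]

\emph{Error terms.} At level $n$ the viscous term has norm $\lesssim2^nY_n$. The long-range triads in which level $n$ is high contribute $\lesssim2^{n/2}n^3\Lambda^{1.2n}Y_n\lesssim2^nY_n$. Both bounds are $\lesssim e^{-cn}R_nY_n$.

Consider next a long-range triad whose low frequency $m$ has level $l$, and whose high level is $j\ge1.25l$. Since $v^k\cdot k'=v^k\cdot m$, the coefficient in the equation for $w_m$ is
\[
\lesssim r_l+2^{l/2}(\beta_j+2^{-j/2}r_j)\lesssim e^{-cl}\gamma^l.
\]
By the Cauchy--Schwarz inequality, the force exerted on level $l$ by the long-range triads of high level at least $j$ has norm
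\begin{equation}\label{low}
\lesssim e^{-cl}R_lY_j^2.
\end{equation}

Finally, consider a resonance $z_1+z_2=z_3$ among boxes $\mathcal B_1,\mathcal B_2,\mathcal B_3$ near level $n$, the first two having tilts $\tau^{(1)},\tau^{(2)}$. Its symmetrized coefficient is
\[
(\tau^{(1)}-\tau^{(2)})\,z_1\times z_2+O(2^{n/2}\beta_n^2+r_n),
\]
and the error here is $O(e^{-cn}\gamma^n)$. So the resonance contributes
\begin{equation}\label{rule}
(\tau^{(1)}-\tau^{(2)})(z_1\times z_2)\,\Pi_{\mathcal B_3}(w_{\mathcal B_1}w_{\mathcal B_2})+O_{L^2}\big(e^{-cn}R_n\|w_{\mathcal B_1}\|_{L^2}\|w_{\mathcal B_2}\|_{L^2}\big)
\end{equation}
to $\partial_tw_{\mathcal B_3}$, where $\Pi_{\mathcal B_3}$ projects onto the offsets of $\mathcal B_3$. The forces on the other two boxes follow from the same rule, applied to $z_3+(-z_2)=z_1$ and $z_3+(-z_1)=z_2$.

\emph{Main terms.} Consider an edge $k+z=z'$ of type (T1) or (T2). Let $A,w,w'$ be the envelopes at $k,z,z'$, let $\tau,\tau'$ be the tilts at $z,z'$, and let $D=k\times z$. Omitting the projections, \eqref{rule} gives
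\[
\partial_tw'=-\tau DAw,\qquad\partial_tw=-\tau'D\bar Aw',\qquad\partial_tA=(\tau+\tau')D\,w'\bar w.
\]
In the variables $d^{ab}$, the first two equations have the common coefficient $\sqrt{\tau\tau'}\,|D|$, up to sign. Since $k_n\times k_{n+1}=2^n$, formula \eqref{centers} gives the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
edge & $00\to10$ & $01\to11$ & $00\to01$ & $10\to11$\\ \hline
$2^{-n}D$ & $-15/32$ & $17/32$ & $1/8$ & $-7/8$\\ \hline
$\sqrt{\tau\tau'}\,|D|/(2^n\tau_n)$ & $\Lambda^{3/2}/8$ & $\Lambda^{3/2}/8$ & $1/8$ & $1/8$\\ \hline
\end{tabular}
\end{center}
We have $N_n=\Lambda^{3n}(1+O(\Lambda^{-n}))$. So after normalization all four coefficients are $R_n(1+O(\Lambda^{-n}))$. The signs in the definitions of $V_n$ and $d_n^{ab}$ make the first two positive and the last two negative. This yields $\mathbf V_n\otimes I-I\otimes\mathbf V_{n+1}$. The equation for $A$ yields the terms $F_n^\pm$, because $h_{ab}$ is proportional to $1/\vartheta_{ab}$.

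The triads (T3) give $\mathbf E_n$ and the first terms in \eqref{eqP} and \eqref{eqQ}. Here we use $\#\mathcal P_n\asymp e^{-G_n/2}N_n$ and $\#\mathcal Q_n\asymp e^{-3G_n/2}N_n$. The constants $\kappa_n'$ and $\kappa_n''$ have modulus $\asymp1$, since the tilts of the $\mathcal C$ boxes are positive and
\[
p_n\times c_n^{00}=-\tfrac{11}{32}2^n,\qquad q_n\times c_n^{10}=-\tfrac{13}{32}2^n.
\]

In (T4) we have $q_{n-1}\times p_{n-9}=-2^n/16$. The forces on $\mathcal C_n^{01}$ and $\mathcal C_n^{00}$ are opposite multiples of $Q_{n-1}\overline{P_{n-9}}$ and $\overline{Q_{n-1}}\,\overline{P_{n-9}}$. Since $h_{00}=h_{01}$, our sign convention turns them into $S_n$.

The triad (T5) exerts no main force on $\mathcal C_n^{10}$, and (T6) exerts none on $\mathcal Q_n$, because in each case the other two boxes have tilt zero. The remaining forces from (T4)--(T6) are the $O(\cdot)$ terms in \eqref{eqV}--\eqref{eqQ}. In (T7) either all tilts vanish or the centers are collinear, so there is no main term.
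\end{proof}

\begin{thebibliography}{99}
\bibitem{ABC} L. Alp\"oge, T. Buckmaster and M. P. Coiculescu, \emph{Finite-time singularity formation for the three-dimensional Euler equations}, arXiv:2611.26772.
\bibitem{BMR} D. Barbato, F. Morandin and M. Romito, \emph{Smooth solutions for the dyadic model}, Nonlinearity 24 (2011).
\bibitem{CCN} S. Cao, Z. Chi and P. Nie, \emph{Density of forces producing Navier--Stokes blowup}, arXiv:2609.10262.
\bibitem{Cheskidov} A. Cheskidov, \emph{Blow-up in finite time for the dyadic model of the Navier--Stokes equations}, Trans. Amer. Math. Soc. 360 (2008).
\bibitem{CDP} A. Cheskidov, M. Dai and S. Palasek, \emph{Cascade mechanisms for Navier--Stokes blow-up}, arXiv:2609.26790.
\bibitem{Coiculescu} M. P. Coiculescu, \emph{Partial regularity and blowup for an averaged three-dimensional Navier--Stokes equation}, arXiv:2307.15986.
\bibitem{Flaschka} H. Flaschka, \emph{The Toda lattice. II. Existence of integrals}, Phys. Rev. B 9 (1974).
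\bibitem{Hopf} E. Hopf, \emph{\"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen}, Math. Nachr. 4 (1951).
\bibitem{Huang} H. Huang, \emph{Full-tail dynamical rigidity forced by atomic Navier--Stokes energy concentration}, arXiv:2608.04138.
\bibitem{KP} N. H. Katz and N. Pavlovi\'c, \emph{Finite time blow-up for a dyadic model of the Euler equations}, Trans. Amer. Math. Soc. 357 (2005).
\bibitem{LeiRen} Z. Lei and X. Ren, \emph{A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing}, arXiv:2611.41379.
\bibitem{Leray} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934).
\bibitem{LS} T. M. Leslie and R. Shvydkoy, \emph{The energy measure for the Euler and Navier--Stokes equations}, Arch. Ration. Mech. Anal. 230 (2018).
\bibitem{Miller} E. Miller, \emph{Finite-time blowup for the Fourier-restricted Euler and hypodissipative Navier--Stokes model equations}, arXiv:2307.03434.
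\bibitem{OpenAINS} OpenAI, \emph{Finite time blowup for Navier--Stokes}, manuscript, September 2026.
\bibitem{OpenAIEuler} OpenAI, \emph{Finite time blowup for the Euler equation}, manuscript, September 2026.
\bibitem{Palasek} S. Palasek, \emph{Finite-time blow-up in an elementary model of the 3D Navier--Stokes equations}, arXiv:2605.13827.
\bibitem{Shvydkoy} R. Shvydkoy, \emph{A study of energy concentration and drain in incompressible fluids}, arXiv:1205.1544.
\bibitem{Tao} T. Tao, \emph{Finite time blowup for an averaged three-dimensional Navier--Stokes equation}, J. Amer. Math. Soc. 29 (2016).
\bibitem{Zheng} F. Zheng, \emph{Finite-time blowup of the Euler equation without forcing}, arXiv:2610.02509.
\end{thebibliography}

\end{document}
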